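\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,xspace,tikz}

\newcommand{\zx}{\textsc{zx}-calculus\xspace}
\newcommand{\Zd}{\mathbb{Z}_d}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\add}{\mathsf{add}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\CZ}{{\wedge}Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\tikzset{gdot/.style={circle,fill=green,draw=black,inner sep=2pt},
         hbox/.style={rectangle,fill=white,draw=black,inner sep=2pt}}

\title{Poisson summation makes the \zx complete\\ for stabilizers in every dimension}
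\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a \zx which is complete, scalars included, for stabilizer quantum
mechanics in every dimension $d\ge2$, and also for the fragment generated by
$Z$, $H$ and $\CZ$. It has one new axiom, a Poisson summation formula, for each
prime whose square divides $d$, and each of these axioms is necessary. The Euler
decomposition follows from the $H$-loop rule and the other axioms exactly when
$d$ is odd. For real qubit stabilizers we obtain a complete angle-free calculus
with seven rules, all necessary, and no pivoting axiom.
\end{abstract}

The \zx \cite{CD} represents linear maps by graphs and proves equations between
them by local rewriting. It is \emph{complete} for a fragment of quantum
mechanics if it proves every true equation of that fragment. Backens \cite{B14}
established completeness for qubit stabilizers, using the Euler decomposition of
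the Hadamard gate \cite{DP09}. Duncan and Perdrix \cite{DP13} showed that a
weaker axiom, which identifies the Pauli $Z$ with an $H$-loop and is equivalent
to pivoting, is enough for the \emph{real} stabilizers, generated by $Z$, $H$
and $\CZ$. They also gave an angle-free form of their calculus, in which
pivoting is supplied by an axiom (L) for copying loops.

Later work went in two directions. For qubits, the calculi were made exact for
scalars (see \cite{B15}, and \cite{Com} for the real case) and were simplified
\cite{BPW}. Minimal rule sets are now known for the complex stabilizer fragment
\cite{Sto} and for the universal calculus \cite{SV}. For qudits, Ranchin
\cite{Ran} asked whether the calculus, with rules analogous to the Euler
decomposition, is complete for stabilizers. Complete calculi were found for
$d=3$ by Wang \cite{Wang} and for all odd primes by Booth and Carette \cite{BC};
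see also \cite{PBC}, and \cite{BLR} for circuits. For arbitrary $d$, de Beaudrap
and East \cite{dBE} gave sound stabilizer rewrites. There is also a complete
universal calculus in every dimension \cite{ZXW}, but its derivations may leave
the stabilizer fragment. To our knowledge, no complete calculus has been given
for the stabilizer fragment in composite dimension. The known proofs remove
vertices by pivoting and local complementation, which divide by an edge weight
or a phase coefficient, and this fails when $\Zd$ is not a field.

In this paper we prove completeness in every dimension, both for the fragment
generated by $Z$, $H$ and $\CZ$ and for the whole stabilizer fragment
(Theorem~\ref{thm:main}). The proof does not use pivoting. It shows that a
diagram is provably supported on an affine subspace, and that on this subspace
one can complete the square. The only new axiom turns the equations of a
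subspace into a parametrisation. We show that it is needed precisely when $d$ is
not square-free.

We then return to real qubit stabilizers. The axiom (L) turns out to be
derivable, and we obtain an angle-free calculus which is complete, exact for
scalars, and minimal (Theorems~\ref{thm:real} and~\ref{thm:minimal}).

\begin{remark}
We write diagrams as formal sums, in the manner of the path sums of Amy
\cite{Amy} and Vilmart \cite{Vil}. Explicit scalars, with a rule for Gauss sums,
are taken from Po\'or et al.\ \cite{PBC}, who reduce diagrams in odd prime
dimension to quadratic phases on affine subspaces. It is known that stabilizer
\emph{states} have this shape in every dimension \cite{HDD}; see also \cite{BL}.
Our contribution is to derive the equalities between such states from a few
local rules.
\end{remark}

\section{The Graphical Language}

Fix $d\ge2$ and put $\omega=e^{2\pi i/d}$. A \emph{phase} is a map
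$\varphi:\Zd\to U(1)$ such that
$\varphi(x+y)=\varphi(x)\varphi(y)\,\omega^{axy}$ for some $a\in\Zd$. This $a$
is unique, and we write it $\partial\varphi$. The phases
\[
\zeta(x)=\omega^{x},\qquad \theta(x)=\omega^{x^2},\qquad
\sigma(x)=e^{i\pi(d+1)x^2/d}
\]
have $\partial\zeta=0$, $\partial\theta=2$ and $\partial\sigma=1$. Phases form a
finite group under multiplication, and $\partial$ is a homomorphism with kernel
$\langle\zeta\rangle$, so $\zeta$ and $\sigma$ generate this group.

Throughout, $\Phi$ is either $\langle\zeta,\theta\rangle$ or
$\langle\zeta,\sigma\rangle$. For odd $d$ the two coincide, since
$\sigma=\theta^{(d+1)/2}$. For $d=2$ they correspond to the multiples of $\pi$
and of $\pi/2$.

Let $g(\varphi)\in\mathbb C$ be the sum of the values of $\varphi$. Let
$\Lambda^*$ be any subgroup of $\mathbb C^\times$ which contains $\sqrt d$, the
primes dividing $d$, and the non-zero numbers among $\varphi(1)$ and
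$g(\varphi)$ for $\varphi\in\Phi$. Put $\Lambda=\Lambda^*\cup\{0\}$. One may
take $\Lambda=\mathbb C$, or take $\Lambda^*$ finitely generated.

\begin{definition}
A \emph{diagram} $n\to m$ is an undirected open multigraph, taken up to
isomorphism, built from spiders $Z^n_m(\varphi)$ with $\varphi\in\Phi$, boxes
$H:1\to1$, and scalars $\lambda:0\to0$ with $\lambda\in\Lambda$. Its
interpretation is determined by
\[
\sem{Z^n_m(\varphi)}=\sum_{x\in\Zd}\varphi(x)\ket{x}^{\otimes m}\bra{x}^{\otimes n},
\qquad
\sem{H}=\frac1{\sqrt d}\sum_{x,y\in\Zd}\omega^{xy}\ket y\bra x,
\qquad \sem\lambda=\lambda .
\]
\end{definition}

We omit the trivial phase and abbreviate
\[
\Delta=Z^1_2,\qquad \epsilon=Z^1_0,\qquad \mu=Z^2_1,\qquad \eta=Z^0_1,\qquad
h=\sqrt d\otimes H .
\]
We write $\Delta_n:n\to2n$ for the diagram which copies a block of $n$ wires.
Red spiders are treated as abbreviations.

Up to scalars, diagrams denote exactly the maps obtained from $\ket0$, $\bra0$,
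$H$, $\CZ$ and the diagonal gates with phase in $\Phi$. Indeed these are all
diagrams. Conversely, $\eta$ is proportional to $H\ket0$, the map $\Delta$ is a
controlled addition onto $\ket0$, and $\epsilon$ and $\mu$ are their transposes.
For $\Phi=\langle\zeta,\sigma\rangle$ the gates generate the Clifford group up
to global phases \cite{Far}, so we obtain all of stabilizer quantum mechanics.
For $\Phi=\langle\zeta,\theta\rangle$ we obtain the fragment generated by $Z$,
$H$ and $\CZ$, since $\theta$ is an $H$-loop. When $d=2$ this is real stabilizer
quantum mechanics.

An \emph{effect} is a diagram $n\to0$. Bending wires is reversible, so it is
enough to study effects. We name their inputs by variables.

\begin{definition}
The \emph{product} of effects $F,G:n\to0$ is $FG=(F\otimes G)\circ\Delta_n$, and
$1$ is the effect $\epsilon^{\otimes n}$. The \emph{sum} $\sum_xF$ is obtained
by plugging $\eta$ into the input $x$ of $F$. The basic effects are
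\[
\varphi(x)=Z^1_0(\varphi),\qquad \delta(x,y)=Z^2_0,\qquad
[x,y]=Z^2_0\circ(\id\otimes h).
\]
A repeated variable is copied by $\Delta$, and an unused one is discarded by
$\epsilon$. For tuples we put $\delta(x,y)=\prod_i\delta(x_i,y_i)$ and
$[x,y]=\prod_i[x_i,y_i]$.
\end{definition}

Such an expression describes a single graph. Each variable is a spider, which
has a boundary wire unless the variable is summed. Each bracket is an $H$-edge
together with a scalar $\sqrt d$.

Let $\bar h:1\to1$ be the effect $d^{-1}[x,y]^{d-1}$ with one wire bent, and
define the red vertices
\[
\add=\bar h\circ\mu\circ(h\otimes h),\qquad
\zero=\bar h\circ\eta,\qquad \one=\bar h\circ Z^0_1(\zeta).
\]
The calculus $\mathrm{ZX}(d,\Phi)$ has the rules of Figure~\ref{fig:rules}. From
now on, an equality between diagrams means a derivable equality. We write
$F\approx G$ if $F=\lambda G$ for some $\lambda\in\Lambda^*$.

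\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|ll|}
\hline
(S1) & two distinct spiders joined by one or more wires fuse, and their phases multiply\\
(S2) & $Z^1_1=\id$\\
(F) & $\sum_t[x,t]\,[t,y]^{d-1}=d\,\delta(x,y)$\\
(Bi) & $\Delta\circ\add=(\add\otimes\add)\circ\Delta_2$\\
(C1) & $\Delta\circ\zero=\zero\otimes\zero$\\
(C2) & $\Delta\circ\one=\one\otimes\one$\\
(HL) & $[x,x]=\theta(x)$\\
\hline
(EU) & $Z^1_0(\sigma)\circ\add=\sigma(x)\sigma(y)[x,y]$,
       \quad only if $d$ is even and $\sigma\in\Phi$\\
(P$_p$) & $\sum_{t,y}[t,y]^p\,[y,w]=p\sum_z[z,w]^{d/p}$,
       \quad for each prime $p$ with $p^2\mid d$\\
\hline
(G) & $Z^0_0(\varphi)=g(\varphi)$ \quad and \quad $Z^1_0(\varphi)\circ\one=\varphi(1)$\\
(Sc) & $\lambda\otimes\lambda'=\lambda\lambda'$, \quad and the scalar $1$ is the empty diagram\\
(N) & $0\otimes\eta=0\otimes(H\circ\eta)$\\
\hline
\end{tabular}
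\caption{The rules of $\mathrm{ZX}(d,\Phi)$. The right-hand sides of (G) are scalars.}
\label{fig:rules}
\end{figure}

Rule (F) is Fourier inversion. It says that $\bar h\circ h=\id$, and since $h$
and $\bar h$ are their own transposes, also that $h\circ\bar h=\id$. Rule (HL)
is the $H$-loop axiom of \cite{DP13} in dimension $d$. For qubits, (EU) and (N)
are the Euler decomposition and the zero rule in the form used in \cite{BPW}.

\begin{proposition}
The rules are sound.
\end{proposition}
\begin{proof}
Orthogonality of characters gives (F). Hence $\sem\add\ket{x,y}=\ket{x+y}$,
$\sem\zero=\ket0$ and $\sem\one=\ket1$, and every rule other than (P$_p$) is
immediate. Both sides of (P$_p$) have value $pd$ if $p\mid w$, and $0$ otherwise.
\end{proof}

\begin{proposition}\label{prop:spider}
The following hold by {\rm(S1)} and {\rm(S2)}.
\begin{itemize}
\item The product is associative and commutative with unit $1$, and
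$\varphi(x)\psi(x)=(\varphi\psi)(x)$. The effects $\delta(x,y)$ and $[x,y]$ are
symmetric.
\item Sums commute, and a factor not involving $x$ can be moved out of $\sum_x$.
\item $\delta(x,x)=1$, \ $\delta(x,y)F(x)=\delta(x,y)F(y)$, \ and \
$\sum_y\delta(x,y)F(y)=F(x)$.
\end{itemize}
Here $F$ may have further inputs.
\end{proposition}
\begin{proof}
In each case the two sides become the same graph once adjacent spiders are fused
and identity spiders are removed.
\end{proof}

We use these laws, and (Sc), without further mention.

\section{Arithmetic and Quadratic effects}

\begin{definition}
A diagram $f:n\to m$ is a \emph{function} if
$\Delta_m\circ f=(f\otimes f)\circ\Delta_n$ and
$\epsilon^{\otimes m}\circ f=\epsilon^{\otimes n}$.
\end{definition}

Functions include $\Delta$, $\epsilon$ and the permutations of wires, and are
closed under $\circ$ and $\otimes$. They form a cartesian category \cite{Fox},
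so they can be written as terms in variables. Precomposition with a function
preserves products and $1$, by definition, and commutes with sums over other
variables. We may therefore substitute such terms for the free variables of any
equation between effects. We write $x+y$ for $\add$, and $kx$ for a $k$-fold sum.

\begin{lemma}\label{lem:arith}
The diagrams $\add$ and $\zero$ are functions. They satisfy the laws of an
abelian group in which $dx=\zero$. Moreover
\begin{gather}
[t,x+y]=[t,x][t,y],\qquad [t,\zero]=1,\label{eq:bilin}\\
\textstyle\sum_t[t,x]=d\,\delta(x,\zero),\qquad \delta(x,y)=\delta(x-y,\zero),\label{eq:char}\\
\textstyle\sum_xF(x+u)=\sum_xF(x)\quad\text{for any term $u$ not involving $x$.}\label{eq:shear}
\end{gather}
This uses only {\rm(S1)}, {\rm(S2)}, {\rm(F)}, {\rm(Bi)} and {\rm(C1)}, with
trivial phases, and the fact that $\sqrt d$ is an invertible scalar whose square
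is $\epsilon\circ\eta$.
\end{lemma}
\begin{proof}
Transposing the definition of $\add$ gives
\begin{equation}\label{eq:transpose}
\bigl(Z^1_0(\varphi)\circ\add\bigr)^{T}
=(h\otimes h)\circ\Delta\circ\bar h\circ Z^0_1(\varphi).
\end{equation}
For the trivial phase the right side is $\eta\otimes\eta$, by (C1). Together
with (Bi), this makes $\add$ a function. Composing (C1) with
$\epsilon\otimes(\epsilon\circ h)$ gives $d=(\epsilon\circ\zero)\,d$. So
$\epsilon\circ\zero=1$, and $\zero$ is a function.

Equations \eqref{eq:bilin} are $h\circ\add=\mu\circ(h\otimes h)$ and
$h\circ\zero=\eta$ with a wire bent. Since $h$ is invertible, two terms $u,v$
are equal as soon as $[t,u]=[t,v]$ for a fresh variable $t$. Hence $+$ is
associative and commutative with unit $\zero$, because the product is.

Substituting $\zero$ for $y$ in (F) gives the first half of \eqref{eq:char}.
From this, and (F) with $y=x$,
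\[
d\,\delta(dx,\zero)=\textstyle\sum_t[t,x]^d=d\,\delta(x,x)=d .
\]
Thus $\delta(dx,\zero)=1$, and
$[t,dx]=\delta(dx,\zero)[t,dx]=\delta(dx,\zero)[t,\zero]=1$. So $dx=\zero$,
which is the Hopf law, and we may put $-x=(d-1)x$. The left side of (F) is now
$\sum_t[t,x-y]$, which gives the second half of \eqref{eq:char}. Finally,
\[
\textstyle\sum_xF(x+u)=\sum_{x,y}\delta(x+u,y)F(y)
=\sum_{x,y}\delta(x,y-u)F(y)=\sum_yF(y).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:phase}
The diagram $\one$ is a function, and $[t,\one]=\zeta(t)$. For every
$\varphi\in\Phi$,
\begin{equation}\label{eq:quad}
\varphi(x+y)=\varphi(x)\varphi(y)[x,y]^{\partial\varphi},\qquad\varphi(\zero)=1 .
\end{equation}
This uses no more about scalars than Lemma~\ref{lem:arith}.
\end{lemma}
\begin{proof}
By \eqref{eq:transpose}, the first equation for $\zeta$ is equivalent to (C2).
For $\theta$ it follows from (HL), since $[x+y,x+y]=[x,x][y,y][x,y]^2$. For
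$\sigma$, when $d$ is even, it is (EU). The phases which satisfy it are closed
under products, because $\add$ is a function and $[x,y]^d=1$. So it holds on all
of $\Phi$. It gives $\varphi(\zero)=\varphi(\zero)^2$, and multiplying by
$\varphi^{-1}(\zero)$ gives $\varphi(\zero)=1$.

The equation $[t,\one]=\zeta(t)$ is $h\circ\one=Z^0_1(\zeta)$ with a wire bent.
Plugging $\zero$ into $t$ gives $\epsilon\circ\one=\zeta(\zero)=1$. With (C2),
this makes $\one$ a function.
\end{proof}

Inside a term we now write $c$ for $c\,\one$, where $c\in\Zd$. An \emph{affine
term} has the form $c+a_1x_1+\dots+a_nx_n$, and an \emph{affine map} is a tuple
of affine terms. By Lemma~\ref{lem:arith} they can be manipulated as in linear
algebra over $\Zd$.

We call a substitution $x_i\mapsto x_i+kx_j$ with $i\ne j$ a \emph{shear}. By
\eqref{eq:shear}, shears among summed variables leave a sum unchanged. By
Euclid's algorithm on the coefficients, shears and a renaming turn any term
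$a_1x_1+\dots+a_nx_n$ into a multiple of $x_1$.

\begin{definition}
A \emph{quadratic effect} is a product of a scalar in $\Lambda^*$ and of factors
$\varphi(\ell)$ and $[\ell,\ell']$, where $\varphi\in\Phi$ and $\ell,\ell'$ are
affine terms. A diagram is \emph{null} if it equals $0\otimes D$ for some $D$.
\end{definition}

\begin{proposition}\label{prop:quad}
Every quadratic effect equals one of the form
\begin{equation}\label{eq:nf}
\lambda\prod_i\varphi_i(x_i)\prod_{i<j}[x_i,x_j]^{a_{ij}},
\qquad \lambda\in\Lambda^*,\quad \varphi_i\in\Phi,\quad 0\le a_{ij}<d .
\end{equation}
Two quadratic effects with the same interpretation are equal.
\end{proposition}
\begin{proof}
Expand all factors by \eqref{eq:bilin} and \eqref{eq:quad}. Replace $[x_i,x_i]$
by $\theta(x_i)$, replace $[u,\one]$ by $\zeta(u)$, and turn each
$\varphi(\one)$ into a scalar by (G). Collecting factors gives \eqref{eq:nf}.

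The interpretation determines the data in \eqref{eq:nf}. Its value at the origin
gives $\lambda$, its values on the $i$-th axis then give $\varphi_i$, and its
value at the sum of the $i$-th and $j$-th unit vectors gives $a_{ij}$.
\end{proof}

\begin{proposition}\label{prop:sumform}
Every effect $D(y)$ is null or equals $\sum_xQ(x,y)$, for a tuple $x$ and a
quadratic effect $Q$. Any two null effects of the same type are equal.
\end{proposition}
\begin{proof}
With all its legs bent into inputs, a spider is
$\sum_x\varphi(x)\prod_i\delta(x,y_i)$, a box is $d^{-1/2}[y_1,y_2]$, and a wire
is $\delta(y_1,y_2)$. Also $\delta(u,v)=d^{-1}\sum_t[t,u-v]$. Juxtaposition is a
product, and joining two legs of $F$ gives $\sum_yF(y,y)$. So every effect is
$\sum_xQ$ or $0\cdot\sum_xQ$.

The scalar $0$ absorbs all other scalars, so composing (N) with $\bar h$ gives
$0\otimes\zero=0\otimes\eta$. After bending, this is $0\cdot\delta(u,0)=0\cdot1$.
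Therefore
\[
0\cdot Q(x,y)=0\cdot\delta(x,0)\delta(y,0)\,Q(x,y)
=0\cdot\delta(x,0)\delta(y,0)\,Q(0,0)=0\cdot1,
\]
since $Q(0,0)$ is a scalar. Summing over $x$ only contributes a power of $d$.
Hence every null effect equals $0\cdot1$.
\end{proof}

\section{Poisson summation}

If $d=ab$, the solutions of $ay=0$ in $\Zd$ are the multiples of $b$. As an
equation between diagrams, this reads
\begin{equation}\label{eq:K}
\delta(ay,0)\approx\textstyle\sum_z\delta(y,bz).\tag{K}
\end{equation}
Equivalently, the Fourier transform of the indicator of a subgroup is
proportional to the indicator of its annihilator. This is the Poisson summation
formula for $\Zd$, and (P$_p$) is the case of the subgroup of order $p$.

\begin{example}
For $d=4$ the scalars in (P$_2$) cancel, and the rule says that $H$ fixes
$\ket0+\ket2$:
\[
\begin{tikzpicture}[baseline=-0.5ex]
\node[gdot] (t) at (0,0) {}; \node[gdot] (y) at (1.4,0) {};
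\node[hbox] (a) at (0.7,0.35) {}; \node[hbox] (b) at (0.7,-0.35) {};
\node[hbox] (c) at (2,0) {};
\draw (t)--(a)--(y) (t)--(b)--(y) (y)--(c)--(2.6,0);
\end{tikzpicture}
\quad=\quad
\begin{tikzpicture}[baseline=-0.5ex]
\node[gdot] (t) at (0,0) {}; \node[gdot] (y) at (1.4,0) {};
\node[hbox] (a) at (0.7,0.35) {}; \node[hbox] (b) at (0.7,-0.35) {};
\draw (t)--(a)--(y) (t)--(b)--(y) (y)--(2,0);
\end{tikzpicture}
\]
The double edge has weight $2$, a zero divisor, so one cannot pivot along it.
\end{example}

We begin with the case in which the new rule is not needed.

\begin{lemma}\label{lem:coprime}
If $d=ab$ with $a$ and $b$ coprime, then \eqref{eq:K} is derivable without any
rule {\rm(P$_p$)}.
\end{lemma}
\begin{proof}
Write $1=\alpha a+\beta b$, and let $N_k$ be the closed diagram
$\sum_z\delta(kz,0)$. As $abz=0$, we have
$\delta(y,bz)=\delta(ay,0)\delta(y,bz)$. Summing, and shifting $z$ by $\beta y$,
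gives
\[
\textstyle\sum_z\delta(y,bz)=\delta(ay,0)\sum_z\delta(\alpha ay,bz)=\delta(ay,0)\,N_b .
\]
It remains to show that $N_b$ equals a scalar of $\Lambda$, which is then
non-zero by soundness. Summing the last equation over $y$ gives $d=N_aN_b$, so
it is enough to treat one of $N_a$ and $N_b$. At least one of $a,b$ lies in
$2\Zd$, and we may assume that $b=2j$ in $\Zd$.

The phase $\theta^j$ restricts to a character of $a\Zd$, and every such
character is the restriction of a power of $\zeta$. So there is $\varphi\in\Phi$
which is trivial on $a\Zd$ and has $\partial\varphi=b$. By (G), \eqref{eq:shear},
\eqref{eq:quad} and \eqref{eq:char},
\[
g(\varphi)g(\varphi^{-1})=\sum_{y,z}\varphi(z+y)\varphi^{-1}(y)
=\sum_{y,z}\varphi(z)[y,bz]=d\sum_z\varphi(z)\,\delta(bz,0).
\]
Since $z=\alpha az+\beta bz$, we may replace $\varphi(z)$ by $\varphi(\alpha az)$
in the last sum. This effect equals $1$ by Proposition~\ref{prop:quad}. Hence
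$N_b=d^{-1}g(\varphi)g(\varphi^{-1})$.
\end{proof}

\begin{theorem}\label{thm:K}
Equation \eqref{eq:K} is derivable in $\mathrm{ZX}(d,\Phi)$ for every
factorisation $d=ab$.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:coprime} covers $a=1$, and $a=p$ for a prime $p$ with
$p^2\nmid d$. If $p^2\mid d$, Lemma~\ref{lem:arith} rewrites (P$_p$) as
\[
d\sum_y\delta(py,0)\,[y,w]=p\sum_y\Bigl(\sum_z\delta\bigl(y,\tfrac dp z\bigr)\Bigr)[y,w].
\]
Now $\sum_yF(y)[y,w]$ is $F\circ h$, and cancelling $h$ gives \eqref{eq:K} for
$a=p$.

Suppose that \eqref{eq:K} holds for $a$, and that $d=apc$ with $p$ prime. Using
it first for $p$ and then for $a$,
\[
\delta(apy,0)\approx\sum_z\delta(ay,acz)=\sum_z\delta\bigl(a(y-cz),0\bigr)
\approx\sum_{z,w}\delta\bigl(y,c(z+pw)\bigr)=d\sum_z\delta(y,cz).
\]
So it holds for $ap$, and the theorem follows by induction.
\end{proof}

A \emph{system} is an effect $E(y)=\prod_j\delta(\ell_j(y),0)$, where the
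$\ell_j$ are affine terms in $n\ge1$ variables. Its interpretation is the
indicator of its solution set in $\Zd^n$. Theorem~\ref{thm:K} lets us solve
systems inside the calculus.

\begin{proposition}\label{prop:solve}
A system with no solution is null. A system $E$ with solution set
$S\neq\emptyset$ satisfies
\[
E(y)\approx\textstyle\sum_{z_1,\dots,z_n}\delta(y,f(z))
\]
for an affine map $f:n\to n$ with image $S$. Two systems with the same solution
set are equal.
\end{proposition}
\begin{proof}
Consider first a single equation $\delta(az,c)$ in one variable. Let
$a_0=\gcd(a,d)$ and $b=d/a_0$. If $c\notin a\Zd$ then $bc\ne0$. In that case
$\delta(az,c)=\delta(az,c)\delta(bc,0)$ is null, because
$\delta(bc,0)=d^{-1}\sum_t\zeta^{bc}(t)=0$ by (G).

Otherwise $c=ae$ for some $e$. As $a$ and $a_0$ are multiples of each other in
$\Zd$, the effects $\delta(au,0)$ and $\delta(a_0u,0)$ both equal their product.
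So Theorem~\ref{thm:K} gives
\begin{equation}\label{eq:single}
\delta(az,c)=\delta\bigl(a_0(z-e),0\bigr)\approx\textstyle\sum_w\delta(z,e+bw).
\end{equation}

We now show, by induction on the number of equations, that a system is null or
has the stated form. The empty system is $\sum_z\delta(y,z)$. Multiplying
$\sum_z\delta(y,f(z))$ by $\delta(\ell(y),0)$ gives
$\sum_z\delta(y,f(z))\,\delta(\ell(f(z)),0)$. After shears among the $z_i$ we
may assume that $\ell(f(z))=az_1-c$. Either the result is null, or we apply
\eqref{eq:single} and sum over $z_1$, which replaces $z_1$ by $e+bw$. This
completes the induction. By soundness, the null case occurs exactly when $S$ is
empty, and otherwise $f$ has image $S$.

Finally, let $E'$ be a system with the same non-empty solution set. Its affine
terms vanish on the image of $f$, so $E'(f(z))=1$ and $EE'=E$. By symmetry
$EE'=E'$. Systems with no solution are equal by Proposition~\ref{prop:sumform}.
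\end{proof}

The rules (P$_p$) and (EU) are imposed only in certain dimensions. In the others
they hold by Lemmas~\ref{lem:coprime} and~\ref{lem:phase}. We now show that
wherever they are imposed they are necessary. The second case extends to all
even $d$ the separation between the $H$-loop and the Euler decomposition in
\cite{DP13}, and our models are variants of the doubling used there.

\begin{theorem}\label{thm:indep}
If $p^2\mid d$, then {\rm(P$_p$)} is not derivable from the other rules of
$\mathrm{ZX}(d,\Phi)$. If $d$ is even and $\sigma\in\Phi$, the same is true of
{\rm(EU)}.
\end{theorem}
\begin{proof}
Let $e$ divide $d$, put $\xi=e^{2\pi i/e}$ (the standard primitive $e$-th root
of unity), and equip $A=\Zd\times\mathbb Z_e^2$ with the non-degenerate
symmetric bicharacter
\[
\chi\bigl((x,u,v),(x',u',v')\bigr)=\omega^{xx'}\xi^{uv'+u'v}.
\]
Let $\rho:\mathbb Z_e^2\to U(1)$ satisfy
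\begin{equation}\label{eq:rho}
\rho^d=1,\qquad\rho(u,v)^2=\xi^{2uv},\qquad
\textstyle\sum_{u,v}\rho(u,v)^a\ne0\ \text{ for all }a .
\end{equation}
Interpret a wire as $\mathbb C^A$, the box $H$ as the matrix $\chi$, and scalars
as themselves. Interpret a spider with phase $\varphi$ as the spider of the
basis $A$ with weights $\varphi(x)\rho(u,v)^{\partial\varphi}$. We compare
matrices up to a non-zero factor. This relation is preserved by $\circ$ and
$\otimes$.

The weights are multiplicative in $\varphi$, so (S1) and (S2) hold. Rule (F)
holds because $\chi$ is non-degenerate and $\chi^d=1$. Up to non-zero factors,
$\add$ is the addition of $A$, while $\zero$ and $\one$ are the basis vectors
$(0,0,0)$ and $(1,0,0)$. This gives (Bi), (C1), (C2) and the second half of (G).
The last two conditions in \eqref{eq:rho} give (HL) and the first half of (G).
Rules (Sc) and (N) are clear. The two sides of (P$_q$) are proportional to the
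indicators of $qA$ and of $\{w:(d/q)w=0\}$, so this rule holds exactly when
these subgroups agree.

For the first claim take $e=p$ and $\rho=\xi^{uv}$. The sums in \eqref{eq:rho}
are $p$ or $p^2$, and (EU) holds if it is present. On the factor $\Zd$ the two
subgroups always agree. On $\mathbb Z_p^2$ they are both everything when
$q\neq p$. When $q=p$ the first is trivial and the second is everything, since
$p$ divides $d/p$. So only (P$_p$) fails.

For the second claim take $e=d$, so that every (P$_q$) holds. Put
$\rho=\omega^{uv}\tau(u,v)$, where $\tau$ is $-1$ at $(1,1)$ and $1$ elsewhere.
The sums in \eqref{eq:rho} are $d\gcd(a,d)$ for even $a$, and
$d\gcd(a,d)-2\omega^a$ for odd $a$. The latter is non-zero because $d\ge2$ and
$\omega^a\ne1$. Rule (EU) would make $\tau$ a character, but
$\tau(1,1)\ne\tau(1,0)\tau(0,1)$.
\end{proof}

\section{Completeness for Stabilizers in every dimension}

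The \emph{support} of an effect $D:n\to0$ is the set of $y\in\Zd^n$ with
$\sem D\ket y\neq0$. The next lemma takes the place of pivoting and local
complementation.

\begin{lemma}\label{lem:support}
Let $D(y)=\sum_xQ(x,y)$, where $Q$ is quadratic and $y$ has length $n\ge1$. Let
$S$ be the support of $D$.
\begin{enumerate}
\item There is a system $E$ with solution set $S$ such that $D=ED$.
\item If $f$ is an affine map with values in $S$, then $D(f(z))=D(f(0))\,Q'(z)$
for some quadratic effect $Q'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ have length $k$. By \eqref{eq:nf} we can write
\[
Q(x,y)=q(x)\,[x,By]\,r(y),
\]
where $B$ is a matrix over $\Zd$, the effects $q$ and $r$ are quadratic, and
$q(0)=1$. Write $\tilde q:\Zd^k\to U(1)$ for the interpretation of $q$. Again by
\eqref{eq:nf}, there is a symmetric matrix $M$ such that
\[
\tilde q(x+u)=\tilde q(x)\,\tilde q(u)\,\omega^{x^TMu}.
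\]
Thus $\tilde q$ is a character on $K=\ker M$. Choose generators $\kappa_j$ of
$K$, write $\tilde q(\kappa_j)=\omega^{c_j}$, and put
\[
\ell_j(y)=c_j+\kappa_j^TBy,\qquad E(y)=\textstyle\prod_j\delta(\ell_j(y),0).
\]

(1) For $y\in\Zd^n$ we have the following equality of complex numbers:
\[
\Bigl|\sum_x\tilde q(x)\,\omega^{x^TBy}\Bigr|^2
=\sum_{u}\tilde q(u)\,\omega^{u^TBy}\sum_x\omega^{x^TMu}
=d^k\sum_{u\in K}\tilde q(u)\,\omega^{u^TBy}.
\]
The last sum is the sum of a character of $K$. It is non-zero exactly when that
character is trivial, that is, when all $\ell_j(y)$ vanish. So $E$ has solution
set $S$.

The quadratic effects $Q(x+t\kappa_j,y)$ and $Q(x,y)[t,\ell_j(y)]$ have the same
interpretation, so they are equal by Proposition~\ref{prop:quad}. By
\eqref{eq:shear} and \eqref{eq:char},
\[
d\,D(y)=\sum_{t,x}Q(x+t\kappa_j,y)=D(y)\sum_t[t,\ell_j(y)]
=d\,D(y)\,\delta(\ell_j(y),0).
\]
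Doing this for every $j$ gives $D=ED$.

(2) Write $f(z)=e+Cz$. All the $\ell_j$ vanish on the image of $f$, so
$\kappa_j^TBC=0$, and the columns of $BC$ lie in $K^\perp$. Since $M$ is
symmetric, $K=(\operatorname{im}M)^\perp$. By duality for finite abelian groups,
$L^{\perp\perp}=L$ for every subgroup $L$ of $\Zd^k$. Hence
$K^\perp=\operatorname{im}M$, and $BC=MW$ for some matrix $W$.

We now complete the square. In $Q(x-Wz,f(z))$ the two factors which couple $x$
to $z$ are $[x,-MWz]$ and $[x,BCz]$, and they cancel. By
Proposition~\ref{prop:quad},
\[
Q(x-Wz,f(z))=Q(x,e)\,Q'(z),\qquad
Q'(z)=r(e)^{-1}\,q(-Wz)\,[-Wz,Bf(z)]\,r(f(z)),
\]
where $r(e)\in\Lambda^*$. Summing over $x$ and using \eqref{eq:shear} proves the
claim.
\end{proof}

Rule (G) evaluates sums in one variable only. This is enough for all closed
diagrams.

\begin{lemma}\label{lem:closed}
Every diagram $0\to0$ equals a scalar of $\Lambda$.
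\end{lemma}
\begin{proof}
By Proposition~\ref{prop:sumform}, a null diagram equals $0$, and any other is
$\sum_{x_1,\dots,x_k}Q$ with $Q$ quadratic. We use induction on $k$. The cases
$k\le1$ follow from \eqref{eq:nf} and (G).

For $k\ge2$, write $Q=\varphi(x_1)\,[x_1,\ell]\,R(x_2,\dots,x_k)$, where $R$ is
quadratic and $\ell$ is linear in $x_2,\dots,x_k$. After shears among these
variables we may assume that $\ell=bx_2$. The diagram is then
\[
\sum_{x_2,\dots,x_k}D(x_2)\,R(x_2,\dots,x_k),
\qquad\text{where}\quad D(y)=\sum_{x_1}\varphi(x_1)[x_1,by].
\]
Apply Lemma~\ref{lem:support} and Proposition~\ref{prop:solve} with $n=1$.
Either $D$ is null, and so is the whole diagram, or
\[
D(y)\approx\sum_z\delta(y,f(z))\,D(f(z))=D(f(0))\sum_z\delta(y,f(z))\,Q'(z)
\]
with a single variable $z$. Here $D(f(0))$ is a scalar, by the case $k=1$.
Summing over $x_2$ leaves a scalar multiple of
$\sum_{z,x_3,\dots,x_k}Q'(z)\,R(f(z),x_3,\dots,x_k)$, which has $k-1$ variables.
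\end{proof}

\begin{theorem}\label{thm:main}
For every $d\ge2$ and both choices of $\Phi$, two diagrams have the same
interpretation if and only if they are equal in $\mathrm{ZX}(d,\Phi)$.
\end{theorem}
\begin{proof}
One direction is soundness. For the other, let $D_1,D_2:n\to0$ be effects with
the same interpretation, and let $S$ be their support. The case $n=0$ follows
from Lemma~\ref{lem:closed}, so let $n\ge1$.

If $S$ is empty, both effects are null, by Proposition~\ref{prop:sumform},
Lemma~\ref{lem:support}(1) and Proposition~\ref{prop:solve}. Hence they are
equal.

Otherwise both are sums of quadratic effects, and $D_i=E_iD_i$ for systems
$E_1,E_2$ with solution set $S$. By Proposition~\ref{prop:solve},
$E_1=E_2=\lambda\sum_z\delta(y,f(z))$ for an affine map $f$ with image $S$. Thus
\[
D_i(y)=\lambda\sum_z\delta(y,f(z))\,D_i(f(z))\qquad(i=1,2).
\]
By Lemmas~\ref{lem:support}(2) and~\ref{lem:closed}, each $D_i(f(z))$ is a
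quadratic effect; the scalar $D_i(f(0))$ is non-zero because $f(0)\in S$. These
two quadratic effects have the same interpretation, so they are equal by
Proposition~\ref{prop:quad}. Therefore $D_1=D_2$.
\end{proof}

\section{A minimal calculus for Real Stabilizers}

We now take $d=2$ and remove both the phases and the explicit scalars. An
\emph{angle-free diagram} is built from $H$ and spiders with trivial phase. We
use the abbreviations
\[
X^n_m=H^{\otimes m}\circ Z^n_m\circ H^{\otimes n},\qquad
s=Z^1_0\circ X^0_1,\qquad s'=Z^3_0\circ X^0_3,
\]
and write $o$ for a spider with an $H$-loop and no other legs. The closed
diagrams $s$, $s'$ and $o$ denote $\sqrt2$, $1/\sqrt2$ and $0$.

The calculus $\mathrm{ZX}_{\mathbb R}$ has the seven rules of
Figure~\ref{fig:real}, all of which are sound. The last two are angle-free
versions of the scalar rules of \cite{B15,BPW}. No rule says how an $H$-loop on
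an open wire behaves.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|ll|}
\hline
(S1) & two distinct spiders joined by one or more wires fuse\\
(S2) & $Z^1_1=\id$\\
(H2) & $H\circ H=\id$\\
(C) & $s\otimes(\Delta\circ X^0_1)=X^0_1\otimes X^0_1$\\
(B) & $\Delta\circ X^2_1=s\otimes\bigl((X^2_1\otimes X^2_1)\circ\Delta_2\bigr)$\\
(Inv) & $s\otimes s'$ is the empty diagram\\
(O) & $o\otimes\eta=o\otimes X^0_1$\\
\hline
\end{tabular}
\caption{The rules of $\mathrm{ZX}_{\mathbb R}$.}
\label{fig:real}
\end{figure}

In $\mathrm{ZX}_{\mathbb R}$ we read our earlier notation with $s$ in place of
$\sqrt2$ and $s'$ in place of its inverse. We \emph{define} $Z^n_m(\zeta)$ to be
$s$ times a spider with an $H$-loop, so that $\zeta(x)=[x,x]$. Up to scalars,
(C2) then becomes the axiom (L) of \cite{DP13}.

\begin{lemma}\label{lem:L}
Without using {\rm(O)}, the calculus $\mathrm{ZX}_{\mathbb R}$ derives
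{\rm(S1)} with phases, {\rm(F)}, {\rm(Bi)}, {\rm(C1)}, {\rm(C2)} and {\rm(HL)},
and the conclusions of Lemmas~\ref{lem:arith} and~\ref{lem:phase}. In particular
{\rm(L)} is redundant.
\end{lemma}
\begin{proof}
Joining the two outputs of (C) gives $s^2=\epsilon\circ H\circ H\circ\eta
=\epsilon\circ\eta$, and $s$ is invertible by (Inv). We have $h=sH$ and
$\bar h=s'H$, so $\add=sX^2_1$ and $\zero=s'X^0_1$. Thus (H2), (B) and (C) give
(F), (Bi) and (C1), and Lemma~\ref{lem:arith} applies. In particular
$[x,y]^2=1$. Hence $\zeta(x)^2=1$, which gives (S1) with phases, and
\[
\zeta(x+y)=[x+y,x+y]=[x,x]\,[y,y]\,[x,y]^2=\zeta(x)\zeta(y).
\]
By \eqref{eq:transpose} this is (C2). Since $\theta=\zeta$ for $d=2$, rule (HL)
holds by definition. So Lemma~\ref{lem:phase} applies as well.
\end{proof}

\begin{remark}
This is consistent with the independence of (HL) proved in \cite{DP13}. That
result says that a separately given $\pi$-rotation need not be the loop.
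Lemma~\ref{lem:L} says that the loop behaves as a Pauli operator in any case.
\end{remark}

\begin{theorem}\label{thm:real}
Two angle-free diagrams have the same interpretation if and only if they are
equal in $\mathrm{ZX}_{\mathbb R}$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\Phi=\{1,\zeta\}$ and
$\Lambda^*=\{\pm\sqrt2^{\,j}:j\in\mathbb Z\}$. Neither (EU) nor any (P$_p$)
occurs. Translate the phases and the powers of $\sqrt2$ as above, the sign $-1$
as $m=\zeta(\one)$, and the scalar $0$ as $o$. The translation fixes angle-free
diagrams, so it suffices to derive the translation of each rule. By
Lemma~\ref{lem:L}, only (N), (Sc) and (G) remain. Rule (N) becomes (O).

For (Sc) we need $m^2=1$ and $os=om=o^2=o$. The first holds because
$\zeta(x)^2=1$ and $\one$ is a function. Composing (O) with $\epsilon$ gives
$os^2=os$, so $os=o$. Rule (O) now reads $o\cdot1=o\,\delta(x,\zero)$, and
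therefore
\[
o\,\zeta(x)=o\,\delta(x,\zero)\zeta(x)=o\,\delta(x,\zero)\zeta(\zero)=o\cdot1 .
\]
Substituting $\one$ for $x$ gives $om=o$. Summing over $x$ gives $o^2s=os^2$, so
$o^2=o$.

The four instances of (G) are $\epsilon\circ\eta=s^2$, \ $so=o$, \
$\epsilon\circ\one=1$ and $\zeta(\one)=m$. All of these have been established.
\end{proof}

\subsection{Necessity of the rules}

The first three arguments below follow those of \cite{BPW}. The necessity of the
bialgebra rule in the complex stabilizer calculus is due to Stoltz \cite{Sto}.
For the real calculus we use a Hadamard matrix of Paley \cite{Pal}.

\begin{theorem}\label{thm:minimal}
No rule of $\mathrm{ZX}_{\mathbb R}$ is derivable from the other six.
\end{theorem}
\begin{proof}
\emph{Rule} (S1). No other rule involves a spider of degree four, so the other
rules preserve the number of such spiders.

\emph{Rule} (Inv). No other rule can be applied to the empty diagram.

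\emph{Rule} (C). The other rules preserve which boundary points are connected to
each other, and (C) does not.

\emph{Rule} (S2). Interpret a wire as $\mathbb C^2\oplus\mathbb C$. Extend the
usual spiders by zero, and interpret $H$ as $\sem H\oplus1$. Then (H2) holds and
(S2) fails. In the remaining rules every connected component contains a spider.
So each side is its usual interpretation extended by zero, and these rules hold.

For the last three rules, interpret a wire as $\mathbb C^A$ for a set $A$ of
size $N$, the spiders as those of the basis $A$, and $H$ as $M/\sqrt N$. Here
$M$ will be a symmetric matrix with one row of ones, indexed by $*$, and with
all other rows summing to zero. Then $X^0_1=\sqrt N\ket*$ and $s=\sqrt N$, so
(S1), (S2) and (C) hold. Rule (Inv) holds if $\sum_{x,y}(M_{xy})^3=N$, which is
automatic when the entries are $\pm1$. Rule (O) holds if and only if $M$ has
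trace zero.

\emph{Rule} (H2). Take $A=\mathbb Z_{10}$ and $M_{xy}=\xi^{xy}$, with
$\xi=e^{2\pi i/10}$. Rule (Inv) holds because $3$ is invertible modulo $10$. The
trace vanishes because $\xi^{(x+5)^2}=-\xi^{x^2}$. The map $sX^2_1$ sends
$\ket{x,y}$ to $\ket{-x-y}$, so (B) holds. But $H\circ H$ sends $\ket x$ to
$\ket{-x}$.

\emph{Rule} (O). Take $A=\mathbb Z_2^2$ and
$M_{(u,v),(u',v')}=(-1)^{uv'+u'v}$. Then $M^2=4I$, and $sX^2_1$ is the addition
of $A$, so (H2) and (B) hold. But $M$ has trace $4$.

\emph{Rule} (B). Take $A=\mathbb Z_{11}\cup\{*\}$. For $x,y\in\mathbb Z_{11}$
put $M_{xy}=1$ if $x+y\in R=\{2,6,7,8,10\}$, and $M_{xy}=-1$ otherwise. The row
and column indexed by $*$ consist of ones. Every other row sums to $1+5-6=0$,
and so does the diagonal. The set $R$ of quadratic non-residues meets each of
its non-trivial translates in two points. So two distinct rows indexed by
$\mathbb Z_{11}$ differ in exactly six places. Hence $M^2=12I$, and (H2) holds.

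Let $M_x$ denote the column $x$, and $M_xM_y$ the entrywise product. The vector
\[
v=sX^2_1\ket{x,y}=\tfrac1{12}\,M(M_xM_y)
\]
is non-zero. Rule (B) would give $\Delta v=v\otimes v$, so $v$ would be a basis
vector $\ket z$, and then $M_xM_y=M_z$. The twelve columns would thus form a
subgroup of $\{\pm1\}^{12}$. This is impossible, as $12$ is not a power of two.
\end{proof}

\section{Conclusion and Perspectives}

One set of rules axiomatises stabilizer quantum mechanics in all dimensions, and
the arithmetic of $d$ decides which of them are required. Beyond the rules
common to all dimensions, the Euler decomposition is needed for the full
stabilizer fragment exactly when $d$ is even, and a Poisson rule is needed for
exactly those primes whose square divides $d$. For real qubit stabilizers,
pivoting needs no axiom of its own, and seven independent angle-free rules
suffice.

We have proved full minimality only in this last case. For general $d$ we do not
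know whether the rules not covered by Theorem~\ref{thm:indep} are independent,
nor how best to replace the explicit scalars by diagrams. It would also be
natural to allow wires of different dimensions. The linear algebra in
Lemma~\ref{lem:support} rests on duality for finite abelian groups, which
suggests that the same method applies there.

\end{document}
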